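\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,a4wide,hyperref}

\newcommand{\m}{\mathcal}
\newcommand{\T}{\mathbb T}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Radial limits in noncommutative Hardy spaces]{Radial limits and maximal inequalities in noncommutative Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what remains of the boundary theorem of F.~Riesz and of the
Hardy--Littlewood maximal theorem for operator-valued functions in $H^p$,
$0<p<2$. The first one fails: a function in $\bigcap_{p<1}H^p$ can diverge
bilaterally almost uniformly along every radius. The second one holds for all
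these $p$, provided that it is stated for $|F|^q$ with $q<p$. Moreover $|F_r|^s$
always converges almost uniformly exactly when $s\leq p/2$, and bilaterally
exactly when $s\leq p$. The same is true for Hardy martingales. The main positive
result is that $|F|^p$, although not subharmonic in the operator order, has an
operator harmonic majorant.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe the behaviour near the unit circle $\T$ of a
function $F$ in the Hardy space $H^p$, and both hold for every $p>0$. F.~Riesz
\cite{Rie23} proved that the functions $F_r(\zeta)=F(r\zeta)$ converge almost
everywhere as $r\to1$, and Hardy and Littlewood \cite{HaLi30} proved that
\begin{equation}\label{eq:HL}
\Big\|\sup_{r<1}|F_r|\Big\|_p\leq C_p\|F\|_p .
\end{equation}
For $p>1$ these are properties of the Poisson integrals $P_r$, and analyticity
plays no role. It enters for $p\leq1$, through the subharmonicity inequality
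\begin{equation}\label{eq:sub}
|F_r|^q\leq P_r(|F|^q),\qquad 0<q\leq p .
\end{equation}

Now let $F$ take values in the $L_p$-space of a noncommutative probability space
$(\m M,\tau)$. The theory of the corresponding spaces $H^p(\m M)$, and more
generally of Arveson's subdiagonal algebras \cite{Arv67}, is well developed as far
as norms are concerned. We refer to \cite{HaPi89,Xu90} for boundary values in
quasi-norm, and to Bekjan and Xu \cite{BeXu09} for the Riesz and Szeg\H{o}
factorizations for all $p>0$. The pointwise theory comes from the maximal
inequalities of Cuculescu \cite{Cuc71}, Yeadon \cite{Yea77} and Junge
\cite{Jun02}. By the work of Mei \cite{Mei07} and of Junge and Xu \cite{JuXu07},
see also \cite{CXY13}, the Poisson maximal operator is of weak type $(1,1)$ and
of strong type $(p,p)$ for $p>1$. Thus $F_r$ converges \emph{bilaterally almost
uniformly} (b.a.u.) if $p\geq1$, and \emph{almost uniformly} (a.u.) if $p\geq2$.
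Hong and Ricard \cite{HoRi24} showed that a.u.\ convergence fails below $p=2$ for
martingales and for ergodic averages.

None of these pointwise results uses analyticity. We know of no version of
Riesz's theorem for $p<1$, and of no version of \eqref{eq:HL} in the operator
order for $p\leq1$. The classical proof is not available, because \eqref{eq:sub}
is false for every $q<2$: if $F(z)=e_{1,1}+ze_{1,2}$, then $|F(0)|^q=e_{1,1}$,
while the mean of $|F|^q$ over $\T$ is $2^{q/2-1}$. We settle both questions.
For the first one the answer is negative, and analyticity improves neither of the
two exponents above. Let $\m R$ be the hyperfinite $\mathrm{II}_1$ factor.

\begin{thm}\label{thm:div}
There is $F\in\bigcap_{p<1}H^p(\m R)$ such that $(F_r)$ does not converge b.a.u.\
as $r\to1$. There is $F\in\bigcap_{p<2}H^p(\m R)$ such that $(F_r)$ does not
converge a.u. In both cases the same convergence also fails in $\m R$ for
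$(F(r\zeta))_{r<1}$, for every $\zeta\in\T$.
\end{thm}

So for $p<1$ the family $(F_r)$ satisfies no maximal inequality, even of weak
type. Nevertheless \eqref{eq:sub} has a substitute, which gives the
Hardy--Littlewood theorem. We put $\m N=L_\infty(\T)\overline\otimes\m M$ and
$|x|=(x^*x)^{1/2}$.

\begin{thm}\label{thm:max}
Let $0<q\leq p<2$ and $F\in H^p(\m M)$. There is a positive
$w\in L_{p/q}(\m N)$ such that
$$\|w\|_{p/q}\leq C_{p,q}\|F\|_p^q\qquad\text{and}\qquad
|F_r|^q\leq P_r(w)\quad\text{for all }r<1,$$
and one can take $C_{p,p}=8/p$. Consequently:
\begin{enumerate}[{\rm (i)}]
\item if $q<p$, there is a positive $a\in L_p(\m N)$ with
$\|a\|_p\leq C'_{p,q}\|F\|_p$ and $|F_r|^q\leq a^q$ for all $r$;
\item for every $\lambda>0$ there is a projection $e\in\m N$ with
$\tau(1-e)\leq \frac Cp\lambda^{-p}\|F\|_p^p$ and $e|F_r|^pe\leq\lambda^p$ for all $r$.
\end{enumerate}
\end{thm}

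The constants do not depend on $\m M$. For scalar functions, (i) is \eqref{eq:HL}
whatever the value of $q$. For operators the exponent matters, and (i) is false
for $q=p$. The order $1/p$ of $C_{p,p}$ is also optimal, whereas the scalar
constant is $1$; see Proposition \ref{prop:opt}.

Theorem \ref{thm:max} allows us to restore Riesz's theorem after a change of
scale. If $x=u|x|$ is the polar decomposition and $s>0$, put $x^{[s]}=u|x|^s$.

\begin{thm}\label{thm:conv}
Let $0<p<2$ and $s>0$. Then $|F_r|^s\to|F|^s$ a.u.\ for all $\m M$ and all
$F\in H^p(\m M)$ if and only if $s\leq p/2$. The same statement for b.a.u.\
convergence holds if and only if $s\leq p$. In these two ranges
$F_r^{[s]}\to F^{[s]}$ a.u.\ and b.a.u.\ respectively.
\end{thm}

We prove the positive statements for arbitrary finite subdiagonal algebras. In
Section \ref{sec:mart} we obtain the three theorems for Hardy martingales.

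\section{Preliminaries}

A probability space is a von Neumann algebra $\m N$ with a normal faithful tracial
state, always denoted by $\tau$. The algebra of affiliated operators is
$L_0(\m N)$. See \cite{PiXu03} for the spaces $L_p(\m N)$. Families below are
indexed by $[0,1[$ or by $\mathbb N$.

\begin{defn}
A family $(y_\nu)$ in $L_0(\m N)$ converges a.u.\ (resp.\ b.a.u.) to
$y\in L_0(\m N)$ if for each $\varepsilon>0$ some projection $e\in\m N$ satisfies
$\tau(1-e)<\varepsilon$ and $\|(y_\nu-y)e\|\to0$ (resp.\ $\|e(y_\nu-y)e\|\to0$).
\end{defn}

Taking infima of projections, one can use the same $e$ for countably many
convergent families.

\begin{lem}\label{lem:au}
\begin{enumerate}[{\rm (i)}]
\item If $(y_\nu)$ converges a.u.\ (resp.\ b.a.u.), there is a projection $e$ with
$\tau(e)>\frac12$ and $\limsup\|y_\nu e\|<\infty$ (resp.\ $\limsup\|ey_\nu e\|<\infty$).
\item If $y_\nu\to0$ a.u., $\sup\|z_\nu\|<\infty$ and $x\in L_0(\m N)$, then
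$z_\nu y_\nu x\to0$ a.u.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), shrink $e$ so that $ye$ is bounded. For (ii), let $\|y_\nu e\|\to0$. The
kernel projection $f_1$ of $(1-e)x$ satisfies $\tau(1-f_1)\leq\tau(1-e)$. Let $f_2$
be a projection of trace close to $1$ with $xf_2$ bounded, and $f=f_1\wedge f_2$.
Then $z_\nu y_\nu xf=z_\nu(y_\nu e)(xf)\to0$ in norm.
\end{proof}

Let $\Phi$ be the trace preserving conditional expectation from $\m N$ onto a von
Neumann subalgebra $\m D$. A weak$^*$ closed subalgebra $\m A\subset\m N$ is
\emph{subdiagonal} if $\m A+\m A^*$ is weak$^*$ dense, $\m A\cap\m A^*=\m D$ and
$\Phi$ is multiplicative on $\m A$. Then $\m A^*$ is subdiagonal too. The space
$H^p(\m A)$ is the closure of $\m A$ in $L_p(\m N)$. Let
$\Delta(x)=\exp\tau(\log|x|)$ be the Fuglede--Kadison determinant, which is
multiplicative. We use three results of \cite[Sections 2 and 3]{BeXu09}, valid for
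all $p>0$.
\begin{enumerate}
\item[(H1)] If $y\in L_p(\m N)$ has a bounded inverse, then $y=uh$ with $u$ unitary,
$h\in H^p(\m A)$ and $h^{-1}\in\m A$.
\item[(H2)] $H^p(\m A)\cap\m N=\m A$.
\item[(H3)] $\Phi$ extends continuously to $H^p(\m A)$. For $h\in H^p(\m A)$ and
$b\in\m A$, one has $\Phi(hb)=\Phi(h)\Phi(b)$ and $\Delta(\Phi(h))\leq\Delta(h)$.
\end{enumerate}

\begin{defn}
A map $T:\m N\to\m N$ is \emph{representing} if it is unital, completely positive,
trace preserving, and multiplicative on $\m A$.
\end{defn}

Such a map is a contraction on $L_p(\m N)$ for $p\geq1$. It extends continuously
to $H^p(\m A)$ for $p<1$, as we show in Section \ref{sec:max}.

In our main example $\m N=L_\infty(\T)\overline\otimes\m M$, the algebra $\m A$
consists of the elements whose negative Fourier coefficients vanish, and
$H^p(\m M)=H^p(\m A)$. The maps $P_r$ are representing, and $F_r=P_r(F)$ for
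$F\in H^p(\m M)$. The family $(T_\nu)=(P_r)$ has the following properties
\cite{Mei07,JuXu07,CXY13}.
\begin{enumerate}
\item[(W)] For $w\in L_1(\m N)_+$ and $\lambda>0$, there is a projection $e$ with
$\tau(1-e)\leq C\|w\|_1/\lambda$ and $eT_\nu(w)e\leq\lambda$ for all $\nu$.
\item[(S)] For $1<s<\infty$ and $w\in L_s(\m N)_+$, there is $v\in L_s(\m N)$ with
$\|v\|_s\leq C_s\|w\|_s$ and $T_\nu(w)\leq v$ for all $\nu$.
\item[(C)] $T_\nu(g)\to g$ a.u.\ for every $g\in\m N$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:div}}\label{sec:div}

Let $\delta_1,\dots,\delta_N$ be the canonical basis of $\mathbb C^N$, viewed as
columns, and let $\eta_n=\delta_1+\dots+\delta_n$. The matrices $\eta_n\eta_n^*$ are
those of the martingale counterexamples in \cite{JuXu05,HoRi24}, and we assemble
them in an infinite tensor product as in \cite{HoRi24}. To make them appear along
the radii of an analytic function we use lacunary frequencies, a classical device
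(cf.\ \cite{HaPi89}).

Given integers $1\leq\lambda_1<\dots<\lambda_N$, put
$$\xi(z)=\sum_{j=1}^Nz^{\lambda_j}\delta_j,\qquad
G(z)=\xi(z)\xi(z)^{\mathsf T}\in M_N,\qquad
D(\zeta)=\mathrm{diag}(\zeta^{\lambda_1},\dots,\zeta^{\lambda_N}),$$
where $\mathsf T$ denotes the transpose. Then $G$ is an analytic polynomial,
$\|G(z)\|\leq N$ for $|z|\leq1$, and
$G(r\zeta)=D(\zeta)\xi(r)\xi(r)^*D(\zeta)$. On $\T$ it has rank one and norm $N$,
so that $\|G\|_p=N^{1-1/p}$.

Given $\rho<1$ and $\varepsilon>0$, we can choose the frequencies and radii
$\rho=r_0<r_1<\dots<r_N<1$ so that
\begin{equation}\label{eq:radii}
\|\xi(z)\|\leq\varepsilon\quad(|z|\leq\rho),\qquad
\|\xi(r_n)-\eta_n\|\leq\varepsilon\quad(1\leq n\leq N).
\end{equation}
Indeed, choose successively $\lambda_1,r_1,\lambda_2,r_2,\dots$ with
$r_{n-1}^{\lambda_n}\leq\varepsilon/N$ and $r_n^{\lambda_n}\geq1-\varepsilon/N$.

Fix $0<\alpha\leq2$. We define by induction polynomials $X_k$ with values in
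$M_{N_k}$. Put
$$S_k=1+\sum_{j<k}\|X_j\|_\infty,\qquad X_k=kS_kN_k^{\frac1\alpha-1}G_k,$$
where $G_k$ is a polynomial as above, of size $N_k$. Since
$\|X_k\|_p=kS_kN_k^{1/\alpha-1/p}$, we can first choose $N_k\geq2$ such that
$\|X_k\|_p\leq2^{-k}$ for $p\leq\alpha k/(k+1)$. Let $\rho_k<1$ exceed $1-1/k$ and
all the radii chosen at the previous steps. By \eqref{eq:radii}, we can then choose
the frequencies of $G_k$ and radii $r_{k,n}>\rho_k$, $1\leq n\leq N_k$, so that
$$\|X_k(z)\|\leq2^{-k}\quad(|z|\leq\rho_k),\qquad
\|X_k(r_{k,n}\zeta)-Y_{k,n}(\zeta)\|\leq2^{-k}\quad(\zeta\in\T),$$
where $Y_{k,n}=kS_kN_k^{1/\alpha-1}D_k\eta_n\eta_n^*D_k$.

Write $\m R=\overline\bigotimes_k(M_{N_k},\tau)$, place $X_k$ in the $k$-th factor,
and set
$$F=\sum_{k\geq1}X_k .$$
The series converges in $H^p(\m R)$ for every $p<\alpha$. It also converges in
operator norm, uniformly on compact subsets of the disc. By construction,
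\begin{equation}\label{eq:approx}
\|F(r_{k,n}\zeta)-Y_{k,n}(\zeta)\|\leq\sum_{j<k}\|X_j\|_\infty+\sum_{j\geq k}2^{-j}\leq S_k .
\end{equation}

\begin{prop}\label{prop:key}
Let $e\in L_\infty(\T)\overline\otimes\m R$ be a projection with $\tau(e)>\frac12$. Then
\begin{equation}\label{eq:mod}
\limsup_{r\to1}\big\|e|F_r|^\alpha e\big\|=\infty ,
\end{equation}
and if $\alpha=1$ we also have
\begin{equation}\label{eq:bil}
\limsup_{r\to1}\|eF_re\|=\infty .
\end{equation}
The same holds with $F(r\zeta)$ in place of $F_r$, for every $\zeta\in\T$ and every
projection $e\in\m R$ with $\tau(e)>\frac12$.
\end{prop}

The proposition is proved in the next section. Together with Lemma \ref{lem:au}
it gives Theorem \ref{thm:div}. Take $\alpha=1$ and \eqref{eq:bil} for the first
assertion. Take $\alpha=2$ and \eqref{eq:mod} for the second one, since
$\|F_re\|^2=\|e|F_r|^2e\|$.

\section{Proof of the estimates}

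\begin{lem}\label{lem:two}
Let $\m B$ be a probability space, $0\leq t<\frac12$ and $\gamma=(1-2t)/8$. Let
$e,e'\in M_N\otimes\m B$ be projections with $\tau(1-e)\leq t$ and
$\tau(1-e')\leq t$. Then there is $n$ with $\gamma N<n\leq N$ such that
$$\|e\,\eta_n\eta_n^*\,e'\|\geq\gamma .$$
\end{lem}

For $e'=1$, this is the lower bound of \cite[Proposition 3.1]{HoRi24}. As there, we
collect the $\eta_n$ into a triangular matrix with bounded inverse. The new
difficulty is that $e\eta_n$ and $e'\eta_n$ could both be large but have orthogonal
supports in $\m B$. So we have to control the traces of their spectral projections.

\begin{proof}
Put $a_n=(\eta_n^*e\eta_n)^{1/2}\in\m B$ and $f_n=1_{[0,\sqrt\gamma]}(a_n)$. We claim that
\begin{equation}\label{eq:count}
\frac1N\sum_{n=1}^N\tau(f_n)\leq\frac t{1-4\gamma}.
\end{equation}
Let $\Sigma\in M_N$ have columns $\eta_1,\dots,\eta_N$. Its inverse is
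$1-\sum_je_{j,j+1}$, of norm at most $2$. Let $f=\sum_ne_{n,n}\otimes f_n$ and
$V=\Sigma f$. Then $V^*V\geq f/4$ and $V$ has right support $f$. Hence
$VV^*\geq\ell/4$, where $\ell$ is the left support of $V$, and $\tau(\ell)=\tau(f)$.
It follows that
$$\frac{\tau(f)-t}4\leq\frac{\tau(e\ell)}4\leq\tau(V^*eV)
=\frac1N\sum_{n=1}^N\tau(f_na_n^2f_n)\leq\gamma\,\tau(f),$$
which is \eqref{eq:count}.

Define $a_n'$ and $f_n'$ from $e'$ in the same way. Suppose that
$\tau(f_n)+\tau(f_n')\geq1$ for all $n>\gamma N$. Then \eqref{eq:count} gives
$(1-\gamma)(1-4\gamma)\leq2t=1-8\gamma$, which is false. So for some $n>\gamma N$
the projections $1-f_n$ and $1-f_n'$ have a nonzero infimum, and
$$1=\|(1-f_n)(1-f_n')\|\leq\gamma^{-1}\|a_na_n'\| .$$
Finally $\|a_na_n'\|=\|e\eta_n\eta_n^*e'\|$, by the polar decompositions of
$e\eta_n$ and $e'\eta_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
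Let $t=\tau(1-e)$ and let $\gamma$ be as in the lemma. For each $k$, the ambient
algebra, which is $L_\infty(\T)\overline\otimes\m R$ or $\m R$, has the form
$M_{N_k}\otimes\m B$. In both cases $D_k$ is a unitary of this algebra.

Suppose $\alpha=1$. We apply Lemma \ref{lem:two} to $D_k^*eD_k$ and $D_keD_k^*$, and
get $n$ with $\|eY_{k,n}e\|\geq\gamma kS_k$. By \eqref{eq:approx},
$\|eF_re\|\geq(\gamma k-1)S_k$ for $r=r_{k,n}$. This proves \eqref{eq:bil}.

For general $\alpha$, we use that $\eta_n\eta_n^*/n$ is a projection. Thus
$$|Y_{k,n}|^\alpha=(kS_k)^\alpha\Big(\frac n{N_k}\Big)^{\alpha-1}D_k^*\eta_n\eta_n^*D_k ,$$
and $(n/N_k)^{\alpha-1}\geq n/N_k$. Lemma \ref{lem:two}, with both projections equal
to $D_keD_k^*$, gives $n$ with $\|e|Y_{k,n}|^\alpha e\|\geq\gamma^2(kS_k)^\alpha$.
For $r=r_{k,n}$, we have $|Y_{k,n}|^2\leq2(|F_r|^2+S_k^2)$ by \eqref{eq:approx}. As
$u\mapsto u^{\alpha/2}$ is operator monotone,
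$$|Y_{k,n}|^\alpha\leq2\big(|F_r|^2+S_k^2\big)^{\alpha/2}\leq2\big(|F_r|^\alpha+S_k^\alpha\big).$$
Hence $\|e|F_r|^\alpha e\|\geq(\frac12\gamma^2k^\alpha-1)S_k^\alpha$, and
\eqref{eq:mod} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

Let $\m A\subset\m N$ be any subdiagonal algebra. By (S) and (W), Theorem
\ref{thm:max} is a consequence of the next statement. For (i), take $a=v^{1/q}$ with
$v$ given by (S) for $s=p/q$.

\begin{thm}\label{thm:jensen}
Let $0<q\leq p<2$. Every representing map $T$ extends continuously to $H^p(\m A)$.
For each $x\in H^p(\m A)$ there is $w\in L_{p/q}(\m N)_+$ with
$\|w\|_{p/q}\leq C_{p,q}\|x\|_p^q$ such that
$$|T(x)|^q\leq T(w)\qquad\text{for every representing map }T.$$
One can take $C_{p,p}=8/p$.
\end{thm}

The proof relies on the following lemma, which is established in Section
\ref{sec:cut}. Truncation by outer functions is a standard tool in Hardy spaces,
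see \cite{Bou84}, and \cite[Section 8]{PiXu03} for subdiagonal algebras. The point
here is to derive an operator inequality from it.

\begin{lem}\label{lem:cut}
Let $p>0$, $x\in H^p(\m A)$ and $t>0$. There is $b\in\m A$, invertible in
$L_0(\m N)$, with $xb\in\m A$, such that $w_t=|1-b|^2+t^{-2}|xb|^2$ satisfies
$$0\leq w_t\leq4,\qquad \tau(w_t)\leq\tau\big(\log(1+t^{-2}|x|^2)\big).$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:jensen}]
We first take $x\in\m A$. Put $\varphi_t(u)=u^2/(t^2+u^2)$. For $y\in L_0(\m N)$,
$c\in\m N$ and $W=1+t^{-2}|y|^2$, completing the square gives
$$|1-c|^2+t^{-2}|yc|^2=1-W^{-1}+|W^{1/2}c-W^{-1/2}|^2\geq\varphi_t(|y|).$$
Take $y=T(x)$ and $c=T(b)$, with $b$ from Lemma \ref{lem:cut}. Then $yc=T(xb)$, and
the Kadison--Schwarz inequality yields
\begin{equation}\label{eq:level}
\varphi_t(|T(x)|)\leq|T(1-b)|^2+t^{-2}|T(xb)|^2\leq T(w_t).
\end{equation}

There is $c_q>0$ such that, for $u\geq0$,
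$$c_q\int_0^\infty\varphi_t(u)\,t^{q-1}dt=u^q,\qquad
c_q\int_0^\infty\log\Big(1+\frac{u^2}{t^2}\Big)t^{q-1}dt=\frac2q\,u^q .$$
The first formula follows by scaling, and the second one from the first by an
integration by parts. Put
$$a_k=c_q\int_{2^k}^{2^{k+1}}t^{q-1}dt=a_02^{kq},\qquad w=\sum_{k\in\mathbb Z}a_kw_{2^k}.$$
The series converges in $L_1(\m N)$, since
\begin{equation}\label{eq:L1}
\sum_ka_k\tau(w_{2^k})\leq c_q\int_0^\infty\tau\big(\log(1+4t^{-2}|x|^2)\big)t^{q-1}dt
=\frac{2^{q+1}}q\|x\|_q^q\leq\frac8q\|x\|_q^q .
\end{equation}
As $\varphi_t$ decreases with $t$, \eqref{eq:level} gives
$$|T(x)|^q\leq\sum_ka_k\varphi_{2^k}(|T(x)|)\leq T(w).$$

Taking $q=p$ and traces, we obtain $\|T(x)\|_p^p\leq\frac8p\|x\|_p^p$ for $x\in\m A$.
So $T$ extends to $H^p(\m A)$, and $T(xb)=T(x)T(b)$ for $x\in H^p(\m A)$ and
$b\in\m A$. All the preceding lines therefore remain valid for $x\in H^p(\m A)$.
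This settles the case $q=p$, and \eqref{eq:L1} for $q=p$ shows that
\begin{equation}\label{eq:sum}
\sum_k2^{kp}\tau(w_{2^k})\leq C_p\|x\|_p^p .
\end{equation}

It remains to estimate $\|w\|_s$ when $s=p/q>1$. Let $\beta=4/(1-2^{-q})$ and
$\lambda>0$. Since $w_t\leq4$, the terms of $w$ with $\beta a_k\leq\lambda$ have a sum
of norm at most $\lambda$. Markov's inequality for the other terms gives
$$\tau\big(1_{]2\lambda,\infty[}(w)\big)\leq\frac1\lambda\sum_{k:\ \beta a_k>\lambda}a_k\tau(w_{2^k}).$$
We multiply by $s2^s\lambda^{s-1}$ and integrate:
$$\|w\|_s^s\leq\frac{s2^s\beta^{s-1}}{s-1}\sum_ka_k^s\,\tau(w_{2^k}).$$
As $a_k^s=a_0^s2^{kp}$, we conclude by \eqref{eq:sum}.
\end{proof}

We now justify the optimality claims of the introduction. The computation in (i)
is a variant of one in \cite{JuXu05}.

\begin{prop}\label{prop:opt}
Let $0<p<2$.
\begin{enumerate}[{\rm (i)}]
\item Assertion {\rm(i)} of Theorem \ref{thm:max} is false for $q=p$, already for
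matrix-valued polynomials.
\item Any admissible constant in Theorem \ref{thm:max} satisfies $C_{p,p}\geq1/(64p)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $G$ as in Section \ref{sec:div}, with $\varepsilon$ so small in
\eqref{eq:radii} that $|G_{r_n}|^p$ is within $N^{p-1}$ of
$n^{p-1}D^*\eta_n\eta_n^*D$ for all $n$. Suppose that $v\in L_1(\m N)$ dominates all
the $|G_r|^p$. Then the invertible matrix $A=2+2N^{1-p}\int_\T DvD^*$ dominates
$\eta_n\eta_n^*$ for $n\geq N/2$. Hence $\|A^{-1/2}\eta_n\|\leq1$ for these $n$. The
matrix $\Sigma'$ with these columns $\eta_n$ contains a triangular matrix of ones of
order at least $N/2$. So its trace class norm is at least $cN\log N$
\cite{KwPe70}. With the usual trace $\mathrm{tr}$, the Cauchy--Schwarz inequality gives
$$(cN\log N)^2\leq\mathrm{tr}(A)\,\mathrm{tr}(\Sigma'^*A^{-1}\Sigma')\leq N\,\mathrm{tr}(A)
=2N^2\Big(1+\frac{\|v\|_1}{\|G\|_p^p}\Big).$$
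Thus $\|v\|_1/\|G\|_p^p\to\infty$ with $N$.

(ii) Let $N=\lceil1/p\rceil$ and $F(z)=\sum_{j=1}^N2^jz^{\lambda_j}e_{1,j}$. Then
$\|F\|_p^p\leq2^{(N+1)p}/N\leq32p$. If $\varepsilon$ is small in \eqref{eq:radii}, the
$(n,n)$ entry of $|F(r_n\zeta)|^p$ is close to
$4^n(\sum_{j\leq n}4^j)^{p/2-1}\geq\frac34$, so it exceeds $\frac12$. If
$|F_r|^p\leq P_r(w)$ for all $r$, we integrate over $\T$ and see that all diagonal
entries of $\int_\T w$ exceed $\frac12$. Hence $\|w\|_1\geq\frac12$.
\end{proof}

\section{Proof of Lemma \ref{lem:cut}}\label{sec:cut}

Apply (H1) to $y=(1+t^{-2}|x|^2)^{1/2}$. We get $h\in H^p(\m A)$ with $|h|=y$ and
$b=h^{-1}\in\m A$. Since $\m D$ is finite, there is a unitary $v\in\m D$ with
$\Phi(b)v\geq0$. Replacing $b$ by $bv$ and $h$ by $v^*h$, we may assume that
$d=\Phi(b)$ is positive.

The identity $b^*y^2b=1$ reads
$$|b|^2+t^{-2}|xb|^2=1 .$$
So $\|b\|\leq1$ and $xb$ is bounded, whence $xb\in\m A$ by (H2). It also shows that
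$w_t=2-b-b^*\leq4$.

By (H3), $\Phi(h)d=1$ and $\Delta(d)^{-1}=\Delta(\Phi(h))\leq\Delta(h)=\Delta(y)$.
Since $1-d\leq-\log d$,
$$\tau(w_t)=2\tau(1-d)\leq-2\log\Delta(d)\leq2\log\Delta(y)
=\tau\big(\log(1+t^{-2}|x|^2)\big).$$
This proves the lemma. \qed

\section{Proof of Theorem \ref{thm:conv}}

The conditions on $s$ are necessary by Proposition \ref{prop:key} and Lemma
\ref{lem:au}. If $s>p$, take $\alpha=\min(s,2)$. Then $F\in H^p(\m R)$ and
$|F_r|^\alpha\leq1+|F_r|^s$, so \eqref{eq:mod} excludes b.a.u.\ convergence. If
$s>p/2$, take $\alpha=\min(2s,2)$ and use $\||F_r|^se\|^2=\|e|F_r|^{2s}e\|$.

For sufficiency we return to a general subdiagonal algebra.

\begin{prop}\label{prop:conv}
Let $(T_\nu)$ be a family of representing maps satisfying {\rm(W)} and {\rm(C)}. Let
$0<p<2$, $x\in H^p(\m A)$ and $x_\nu=T_\nu(x)$. Then $|x_\nu|^s\to|x|^s$ and
$x_\nu^{[s]}\to x^{[s]}$, a.u.\ if $0<s\leq p/2$ and b.a.u.\ if $0<s\leq p$.
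\end{prop}

\begin{proof}
We work in $M_2(\m N)$, where $T_\nu$ acts entrywise, with the self-adjoint operators
$$H=\begin{pmatrix}0&x^*\\x&0\end{pmatrix},\qquad
H_\nu=\begin{pmatrix}0&x_\nu^*\\x_\nu&0\end{pmatrix}.$$
Let $f(u)=|u|^s$ or $f(u)=\mathrm{sgn}(u)|u|^s$. Then $|x|^s$, respectively $x^{[s]}$,
is an entry of $f(H)$. Both types of convergence pass to the entries, by
intersecting a projection with $e_{1,1}\otimes1$ and with $e_{2,2}\otimes1$. So it
suffices to prove that $f(H_\nu)\to f(H)$.

\smallskip
\emph{Step 1: $g(H_\nu)\to g(H)$ a.u.\ for every $g\in C_0(\mathbb R)$.} Lemma
\ref{lem:cut} with $t=1$ gives $b\in\m A$ for $x$, and $b'\in\m A^*$ for
$x^*\in H^p(\m A^*)$. Let $B=\mathrm{diag}(b,b')$ and $Z=(H+i)B$. These two operators
are bounded, and are invertible in $L_0(M_2(\m N))$. By (C), $B_\nu=T_\nu(B)$ and
$Z_\nu=T_\nu(Z)$ converge a.u.\ to $B$ and $Z$. Since $T_\nu$ is multiplicative on
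$\m A$ and on $\m A^*$, we have $Z_\nu=(H_\nu+i)B_\nu$. Therefore
$$(H_\nu+i)^{-1}-(H+i)^{-1}=\big[B_\nu-B-(H_\nu+i)^{-1}(Z_\nu-Z)\big]Z^{-1},$$
which tends to $0$ a.u.\ by Lemma \ref{lem:au}. The same holds with $-i$ in place
of $i$.

By Lemma \ref{lem:au} again, the functions $g\in C_0(\mathbb R)$ with
$g(H_\nu)\to g(H)$ a.u.\ form an algebra. It is closed in the uniform norm and contains
$(u\pm i)^{-1}$. So it is $C_0(\mathbb R)$, by the Stone--Weierstrass theorem.

\smallskip
\emph{Step 2: the tails.} For an integer $K\geq0$, let
$\psi_K=\sum_{k\geq K}2^{kp}\varphi_{2^k}$. Keeping only the term with
$2^k\leq|u|<2^{k+1}$, we see that
\begin{equation}\label{eq:tail}
|u|^p\leq8\psi_K(u)\qquad\text{for }|u|\geq2^K .
\end{equation}
Let $w_t$ and $w_t'$ be given by Lemma \ref{lem:cut} for $x$ and $x^*$, and put
$v_K=\sum_{k\geq K}2^{kp}\,\mathrm{diag}(w_{2^k},w'_{2^k})$. By \eqref{eq:sum},
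$\|v_K\|_1\to0$. By \eqref{eq:level}, applied to $T_\nu$ and to the identity map,
$$\psi_K(H_\nu)\leq T_\nu(v_K),\qquad\psi_K(H)\leq v_K .$$
Fix $\varepsilon>0$, and choose $K_m$ with $\|v_{K_m}\|_1\leq4^{-m}\varepsilon$ for
$m\geq1$. Apply (W) and Markov's inequality at height $2^{-m}$ to the two diagonal
entries of $v_{K_m}$, and take the infimum of all the resulting projections. We get
a projection $e$ with $\tau(1-e)\leq C\varepsilon$ and
\begin{equation}\label{eq:small}
e\,\psi_{K_m}(H_\nu)\,e\leq2^{-m},\qquad e\,\psi_{K_m}(H)\,e\leq2^{-m}
\qquad\text{for all }m,\nu .
\end{equation}

Write $f=g_m+h_m$, where $g_m$ is real, continuous and compactly supported,
$|h_m|\leq|f|$, and $h_m=0$ on $[-2^{K_m},2^{K_m}]$. By Step 1, at the cost of a further
$\varepsilon$ in trace, we may assume that $\|(g_m(H_\nu)-g_m(H))e\|\to0$ for every $m$.

If $s\leq p$, then $|h_m|\leq8\psi_{K_m}$ by \eqref{eq:tail}. So \eqref{eq:small} gives
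$$\limsup_\nu\|e(f(H_\nu)-f(H))e\|\leq16\cdot2^{-m}.$$
If $s\leq p/2$, then $h_m^2\leq8\psi_{K_m}$, and
$$\limsup_\nu\|(f(H_\nu)-f(H))e\|\leq2\,(8\cdot2^{-m})^{1/2}.$$
Letting $m\to\infty$ finishes the proof.
\end{proof}

\section{Hardy martingales}\label{sec:mart}

Let $\m N=L_\infty(\T^{\mathbb N})\overline\otimes\m M$, and let $\mathbb E_n$ be the
conditional expectation with respect to the coordinates $z_1,\dots,z_n$. Let $\m A$ be
the weak$^*$ closed span of the elements $z^m\otimes a$, where $a\in\m M$ and the
multi-index $m$ is zero or has its last nonzero entry positive. This is a
subdiagonal algebra with diagonal $\m M$. For $x\in H^p(\m A)$, the sequence
$(\mathbb E_n(x))$ is an operator-valued Hardy martingale in the sense of Garling
\cite{Gar88}.

\begin{thm}
Theorems \ref{thm:div}, \ref{thm:max} and \ref{thm:conv} hold for Hardy martingales,
with $H^p(\m A)$ in place of $H^p(\m M)$, $\mathbb E_n$ in place of $P_r$, and points of
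$\T^{\mathbb N}$ in place of points of $\T$.
\end{thm}

\begin{proof}
Let $m$ and $m'$ be multi-indices as above. If one of them has a nonzero entry
beyond the $n$-th, so does $m+m'$. Hence $\mathbb E_n$ is multiplicative on $\m A$, and
it is a representing map. Properties (W) and (S) are the theorems of Cuculescu
\cite{Cuc71} and Junge \cite{Jun02}. Property (C) follows from (W) as usual: for
$n\geq j$,
$$|\mathbb E_n(g)-\mathbb E_j(g)|^2\leq\mathbb E_n\big(|g-\mathbb E_j(g)|^2\big),$$
and $\|g-\mathbb E_j(g)\|_2\to0$. So Theorem \ref{thm:jensen} and Proposition
\ref{prop:conv} give the positive statements.

For the counterexamples, replace the functions $z^{\lambda_1},\dots,z^{\lambda_{N_k}}$ in
the definition of $G_k$ by $z_{L_k+1},\dots,z_{L_k+N_k}$, where $L_k=\sum_{j<k}N_j$. Then
$X_k\in\m A$ has the same norms as before, and
$$\mathbb E_{L_k+n}(F)=\sum_{j<k}X_j+Y_{k,n},\qquad 1\leq n\leq N_k .$$
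Thus \eqref{eq:approx} holds with $\mathbb E_{L_k+n}(F)$ in place of $F_{r_{k,n}}$, and the
proof of Proposition \ref{prop:key} applies without change.
\end{proof}

\end{document}
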